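\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Third Order $k_Fa$ Corrections to the Chandrasekhar-Clogston Limit and Phase Separation in Two-component Fermion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the boundary of the phase-separated state of a dilute, attractive, spin-imbalanced Fermi gas through third order in $k_Fa$, with all coefficients in closed form. The ratio of the Chandrasekhar-Clogston field to the pairing gap is
$\sqrt2\,h_c/\Delta=1+0.31831\,k_F|a|-0.09211\,(k_F|a|)^2+0.01714\,(k_F|a|)^3+\dots$,
and we obtain the critical polarization, in units of $\Delta/E_F$, to the same order. These results follow from an analytic calculation of the Landau parameters, the effective mass and the spin susceptibility of the normal phase at order $(k_Fa)^3$. Among states with uniform $s$-wave pairing and their mixtures, phase separation has the lowest energy at every polarization below the critical one. Through the compressibility sum rule we also find a closed form for the $(k_Fa)^3$ term of the ground-state energy. Its ladder part reproduces all ten digits of the published numerical value.
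\end{abstract}
\maketitle

\section{Introduction}

A BCS superfluid cannot be polarized without breaking pairs. When the chemical potentials of the two spin species are pulled apart, it remains unpolarized up to a critical field $h_c$, at which the magnetic energy of the normal phase equals the condensation energy. In mean-field theory this is the Chandrasekhar-Clogston (CC) limit $h_c=\Delta/\sqrt2$~\cite{Clogston,Chandrasekhar}. In a cold gas the particle numbers are fixed, and the same transition appears as phase separation (PS) into a superfluid and a polarized normal component~\cite{Bedaque,Partridge,Shin}. Competing possibilities include the gapless Sarma state~\cite{Sarma} and the spatially modulated LOFF states~\cite{FF,LO}.

Interactions in the normal phase move this boundary. Carlson and Reddy~\cite{CR} included the leading order in $k_Fa$ and found that $h_c/\Delta$ grows with the coupling. Caldas~\cite{Caldas} gave analytic first-order expressions for $h_c/\Delta$ and for the critical polarization $p_c$, and compared PS with the normal phase at small number asymmetry. Pilati and Giorgini~\cite{PG} gave the leading asymptotic form of $p_c$ and computed it by quantum Monte Carlo at stronger coupling.

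Going further requires the Fermi-liquid parameters of the normal phase. They have been known at second order since 1958~\cite{AK,Galitskii}, which is also the order of a recent treatment~\cite{TK}. At third order the effective mass has been estimated from fits to Monte Carlo integrals~\cite{Platter}, and the energy of the polarized gas has been computed numerically~\cite{CW,CWA,Pera}. To our knowledge no closed form has been given for any of the third-order Landau parameters, or for the third-order energy of the balanced gas, whose calculation dates from 1957~\cite{DM,HF,Kaiser,WDS}.

Here we evaluate all of these quantities analytically. This gives the CC limit, Eq.~(\ref{CC3}), and the critical polarization, Eq.~(\ref{pc3}), two orders beyond Refs.~\cite{CR,Caldas} and one order beyond what the known Landau parameters allow. It also changes the first-order coefficients of Ref.~\cite{Caldas}.

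The article has three further parts. In Sec.~\ref{MH} we define the model, compute the third-order Landau function, and apply it to phase separation, the CC limit and the magnetization. In Sec.~\ref{comp} we test the results against earlier work and state their range of validity. Section~\ref{conc} contains the conclusions.

\section{Model Hamiltonian and Methods}
\label{MH}

The system is a uniform three-dimensional gas at zero temperature, described by ($\hbar=1$)
\begin{equation}
H=\sum_{{\bf k},\sigma}\Big(\frac{k^2}{2m}-\mu_\sigma\Big)a^\dagger_{{\bf k}\sigma}a_{{\bf k}\sigma}
+\frac gV\sum_{{\bf k},{\bf k}',{\bf q}}a^\dagger_{{\bf k}+{\bf q}\uparrow}a^\dagger_{{\bf k}'-{\bf q}\downarrow}a_{{\bf k}'\downarrow}a_{{\bf k}\uparrow},
\qquad \mu_{\uparrow,\downarrow}=\mu\pm h .
\end{equation}
The bare coupling $g$ is eliminated in favor of $U=4\pi a/m$. The total density $n=k_F^3/3\pi^2$ defines $k_F$ and $E_F=k_F^2/2m$, and the polarization is $p=\delta n/n$ with $\delta n=n_\uparrow-n_\downarrow$. We write
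\begin{equation}
N_0=\frac{mk_F}{2\pi^2},\qquad \lambda=N_0U=\frac{2k_Fa}{\pi},\qquad b=\ln2 .
\end{equation}

For $a<0$ the gap $\Delta$ of the balanced superfluid is exponentially small in $1/|\lambda|$, and so are $h_c$ and $p_c$. To any finite order in $\lambda$, therefore, we need only the Landau function $f^{\sigma\sigma'}(\theta)$ of the balanced normal gas. Let $\langle\cdot\rangle$ denote the average over the angle $\theta$ between two momenta on the Fermi surface, and define
\begin{equation}
\tilde F_l^{s,a}=N_0\big\langle P_l(\cos\theta)\,(f^{\uparrow\uparrow}\pm f^{\uparrow\downarrow})\big\rangle .
\end{equation}
The standard Landau relations~\cite{BP} then read
\begin{equation}
\frac m{m^*}=1-\tilde F_1^s,\qquad F_0^a=\frac{m^*}{m}\tilde F_0^a,\qquad
\frac{\chi_0}{\chi}=\frac m{m^*}+\tilde F_0^a,\qquad
\frac{\partial\mu}{\partial E_F}=\frac m{m^*}+\tilde F_0^s ,
\label{landau}
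\end{equation}
where $\chi=\partial\,\delta n/\partial h$ and $\chi_0=2N_0$.

\subsection{Results for the normal phase}

In the integrals of this subsection we set $m=k_F=1$.

\subsubsection{Landau function}

Let $G(k)=1/(i\omega-\xi_{\bf k})$, with $\xi_{\bf k}=(k^2-1)/2$, and let $\int_k=\int d^3k\,d\omega/(2\pi)^4$. The particle-particle and particle-hole bubbles are
\begin{equation}
\Pi(q)=\int_kG_\uparrow(k)G_\downarrow(q-k)-\int\frac{d^3k}{(2\pi)^3k^2}\equiv N_0\cP,\qquad
\Xi(q)=-\int_kG_\uparrow(k)G_\downarrow(k+q)\equiv N_0\cX .
\end{equation}
For two components the third-order energy consists of one ladder and one ring diagram~\cite{HF,CWA}. Hartree insertions do not contribute, since a constant shift for each spin cancels in every energy denominator. The interaction energy density is thus
\begin{equation}
\cE_{\rm int}=Un_\uparrow n_\downarrow-\frac{U^2}2\int_q\Pi^2+\frac{U^3}3\int_q\Pi^3-\frac{U^3}3\int_q\Xi^3+O(U^4),
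\label{Eint}
\end{equation}
with the frequency integrals taken first.

The Landau function is the second variation of the energy with respect to the occupation numbers~\cite{AK}. A change $\delta n_{{\bf k}\sigma}$ on the Fermi surface changes the propagator by $\delta G_\sigma=2\pi\delta(\omega)\,\delta n_{{\bf k}\sigma}$. For $k$ and $k'$ on the Fermi surface at zero frequency, Eq.~(\ref{Eint}) gives
\begin{align}
f^{\uparrow\uparrow}={}&U^2\Xi(k-k')+2U^3\!\int_q\Pi(q)G(q-k)G(q-k')-2U^3\!\int_q\Xi(q)G(k+q)G(k'+q),\label{fuu}\\
f^{\uparrow\downarrow}={}&U+U^2\big[\Xi(k-k')-\Pi(k+k')\big]+U^3\big[\Xi(k-k')^2+\Pi(k+k')^2\big]\nonumber\\
&+2U^3\!\int_q\Pi(q)G(q-k)G(q-k')-2U^3\!\int_q\Xi(q)G(k+q)G(k'-q).\label{fud}
\end{align}
The two-loop ladder integral is the same in both channels, so it cancels in $F_0^a$.

We combine $q=({\bf q},\Omega)$ into the complex variable $z=s+iy=|{\bf q}|/2-i\Omega/|{\bf q}|$. The same scaling of the frequency was used for ring diagrams in Ref.~\cite{KaiserRing}. The variable $z$ covers the half-plane $\mathcal H=\{s>0\}$, and $\int_q=(N_0/\pi)\int_{\mathcal H}(2s)^3d^2z$. We introduce
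\begin{equation}
Q_0=\frac12\ln\frac{z+1}{z-1},\qquad Q_1=zQ_0-1,\qquad \Phi=z+(1-z^2)Q_0 .
\end{equation}
These functions are analytic off $[-1,1]$. $Q_0$ and $\Phi$ are odd, $Q_1$ is even, and $\Phi'=-2Q_1$. Integration over the Fermi sphere gives the familiar bubbles
\begin{equation}
\cX=\frac{\re\Phi(z)}{2s},\qquad
\cP=\frac{i\pi\kappa}2-\frac{\Phi(s+\kappa)+\Phi(s-\kappa)}{2s},\qquad \kappa^2=1+s^2-2sz,\quad\im\kappa>0 .
\label{bubbles}
\end{equation}

The averages of $G(q-k)$, $G(k+q)$ and $G(k-q)$ over $\hat{\bf k}$, with weight $P_l(\hat{\bf k}\cdot\hat{\bf q})$, are $-Q_l(z)/2s$, $-(-1)^lQ_l(z)/2s$ and $-Q_l(\bar z)/2s$, respectively. By the addition theorem the two angular averages in Eqs.~(\ref{fuu}) and (\ref{fud}) factorize, and we obtain
\begin{align}
\tilde F_0^a&=-\lambda+\lambda^2\langle\cP\rangle+\lambda^3\big[2B_0-2A_0-\langle\cP^2+\cX^2\rangle\big],\label{Fa}\\
\tilde F_l^s&=\lambda\,\delta_{l0}+\lambda^2\langle P_l(2\cX-\cP)\rangle
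+\lambda^3\big[\langle P_l(\cP^2+\cX^2)\rangle+8K_l-2A_l-2(-1)^lB_l\big].\label{Fs}
\end{align}
Inside the angular brackets $\cP$ and $\cX$ are the static bubbles at $k+k'$ and $k-k'$. The two-loop integrals are
\begin{equation}
A_l=\frac1\pi\int_{\mathcal H}Q_l^2\,\re\Phi\,d^2z,\qquad
B_l=\frac1\pi\int_{\mathcal H}|Q_l|^2\re\Phi\,d^2z,\qquad
K_l=\frac1\pi\int_{\mathcal H}s\,\cP\,Q_l^2\,d^2z .
\end{equation}

\subsubsection{Static terms}

For $0<x<1$ we use the notation
\begin{equation}
\ell=\ln\frac{1+x}{1-x},\qquad \rho=\frac{1-x^2}2,\qquad \varphi=x+\rho\ell .
\end{equation}
On the upper side of the cut, $\Phi=\varphi-i\pi\rho$ and $Q_l^2=r_l-i\pi j_l$, where
\begin{equation}
r_0=\frac{\ell^2-\pi^2}4,\qquad j_0=\frac\ell2,\qquad
r_1=\Big(\frac{x\ell}2-1\Big)^2-\frac{\pi^2x^2}4,\qquad j_1=x\Big(\frac{x\ell}2-1\Big).
\end{equation}

Most of the integrals below reduce to the following moments:
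\begin{equation}
\begin{array}{c|cccccc}
n&0&1&2&3&4&5\\[2pt]\hline\\[-8pt]
\int_0^1x^n\ell\,dx&2b&1&\frac{2b+1}3&\frac23&\frac{4b+3}{10}&\frac{23}{45}\\[5pt]
\int_0^1x^n\ell^2dx&\ \frac{\pi^2}3\ &\ 4b\ &\ \frac{\pi^2}9+\frac43\ &\ \frac{8b+1}3\ &\ \frac{\pi^2}{15}+\frac43\ &\ \frac{92b+19}{45}
\end{array}
\label{mom}
\end{equation}
\begin{equation}
\int_0^1\frac{\ell^2}x\,dx=\frac72\zeta(3),\qquad
\int_0^1x\rho\,\ell^3dx=\frac{\pi^2}6-1,\qquad
\int_0^1x^3\rho\,\ell^3dx=\frac{7\pi^2}{90}-\frac13 .
\label{mom2}
\end{equation}
The integrals of $\ell$, $\ell^2$ and $\ell^2/x$ are standard. The others follow from $\ell'=1/\rho$ by partial integration, choosing a polynomial primitive that vanishes at $x=1$.

For the static bubbles, Eq.~(\ref{bubbles}) gives $\cP=\kappa\ell(\kappa)/2-1$ and $\cX=\varphi(\kappa)/2\kappa$, with $\kappa=\sin(\theta/2)$. The angular measure is $2\kappa\,d\kappa$ and $P_1=1-2\kappa^2$. Hence
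\begin{gather}
\langle\cP\rangle=-\frac23(1-b),\qquad\langle\cX\rangle=\frac{1+2b}3,\qquad
\langle P_1(2\cX-\cP)\rangle=\frac2{15}(7b-1),\nonumber\\
\langle\cP^2\rangle=\frac12,\qquad\langle\cX^2\rangle=\frac18+\frac7{16}\zeta(3),\qquad
\langle\kappa^2\cP^2\rangle=\langle\kappa^2\cX^2\rangle=\frac{1+2b}9 .
\label{static}
\end{gather}
The Cooper logarithm of $\cP$ at $\theta=\pi$ is integrable in all of these averages.

\subsubsection{Ring integrals}

Suppose $\Psi(\bar z)=\overline{\Psi(z)}$, and that $\Psi$ is analytic for $\re z>s$ away from the real axis and decays faster than $1/|z|$. Closing the contour to the right gives
\begin{equation}
\int_{-\infty}^\infty\Psi(s+iy)\,dy=2\int_s^\infty\im\Psi(x+i0)\,dx .
\label{contour}
\end{equation}
Apply this to $\Psi(z)=O(z)E(2s-z)$, where $O$ is odd, $E$ is even, and both are cut along $[-1,1]$. Then trade $s$ for $x'=2s-x$, which runs from $-x$ to $x$. The imaginary part of $E(x'-i0)$ is odd in $x'$ and drops out. We are left with
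\begin{equation}
\mathcal I[O,E]\equiv\frac1\pi\int_{\mathcal H}O(z)E(\bar z)\,d^2z
=\frac2\pi\int_0^1dx\,\im O(x+i0)\int_0^xdx'\,\re E(x'+i0).
\label{master}
\end{equation}

The symmetry $y\to-y$ shows that $2A_l=\mathcal I[\Phi Q_l^2,1]+\mathcal I[\Phi,Q_l^2]$. With $\tau(x)=\int_x^1\rho=\frac13-\frac x2+\frac{x^3}6$, this becomes
\begin{equation}
A_l=-\int_0^1x(\rho r_l+\varphi j_l)\,dx-\int_0^1\tau r_l\,dx .
\end{equation}
Inserting the moments (\ref{mom}) in the two integrals, we find
\begin{align}
A_0&=-\Big(\frac{5b}6+\frac1{24}-\frac{\pi^2}{32}\Big)-\Big(\frac1{72}-\frac{7b}{18}-\frac{\pi^2}{288}\Big)
=\frac{5\pi^2}{144}-\frac{4b}9-\frac1{18},\label{A0}\\
A_1&=-\Big(\frac b6-\frac1{24}-\frac{\pi^2}{96}\Big)-\Big(\frac b{54}-\frac1{216}+\frac{5\pi^2}{864}\Big)
=\frac{\pi^2}{216}-\frac{5b}{27}+\frac5{108}.
\end{align}

In the same way $B_0=\mathcal I[Q_0,\Phi Q_0]$ and $B_1=\mathcal I[\Phi Q_1,Q_1]$. In the second we use $\re Q_1=-\varphi'/2$ and integrate once by parts. The results are
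\begin{align}
B_0&=-\frac12\int_0^1(1-x)(\varphi\ell-\pi^2\rho)\,dx=\frac{7\pi^2}{144}+\frac{2b}3-\frac1{12},\\
B_1&=\frac12\int_0^1\varphi\,(x\varphi-\rho\varphi')\,dx=\frac14\int_0^1x\varphi^2dx=\frac{1+2b}{18}.
\label{B1}
\end{align}

\subsubsection{Ladder integrals}

The integrals $K_l$ are needed for the effective mass and the compressibility. At fixed $s$ the integrand decays at least as $|z|^{-3/2}$, so Eq.~(\ref{contour}) applies. For $z=x+i0$ with $x>s$, the function $R=-2\cP$ has only the hole-hole cut~\cite{Kaiser}:
\begin{equation}
-\frac1\pi\im R=\begin{cases}x-s,&s<x<1,\\ \kappa,&x>1,\ s<x-\sqrt{x^2-1},\\0,&\text{otherwise},\end{cases}
\end{equation}
where now $\kappa=\sqrt{1+s^2-2sx}$. For $s<x<1$, Eq.~(\ref{bubbles}) gives the real part
\begin{equation}
\re R=2+(x-s)\ell(x)-\kappa\Lambda,\qquad\Lambda=\ln\frac{\kappa+1-sx}{\kappa-1+sx}.
\end{equation}
The $Q_l$ depend on $x$ alone, so we integrate over $s$ first:
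\begin{equation}
K_l=\int_0^1\Big[\frac{x^3}6r_l+\Big(x^2+\frac{x^3}6\ell-S\Big)j_l\Big]dx+\int_1^\infty J\,Q_l^2\,dx ,
\label{Kl}
\end{equation}
where $S=\int_0^xs\kappa\Lambda\,ds$ and $J=\int_0^{x-\sqrt{x^2-1}}s\kappa\,ds$.

Both $S$ and $J$ can be found from the identities
\begin{equation}
s\kappa=\partial_sW+\frac{x(1-x^2)}{2\kappa},\qquad W=\frac{\kappa^3}3+\frac{x(s-x)\kappa}2,\qquad
\partial_s\Lambda=-\frac2{s\kappa}.
\end{equation}
The first gives $J=x\Phi(x)/2-1/3$. The function $JQ_l^2$ is then even, analytic in the upper half-plane, and $O(z^{-4})$ at infinity. Its real part integrates to zero over $(0,\infty)$, so that
\begin{equation}
\int_1^\infty JQ_l^2\,dx=\int_0^1\Big[\Big(\frac13-\frac{x\varphi}2\Big)r_l+\frac{\pi^2}2x\rho\,j_l\Big]dx .
\label{Jint}
\end{equation}

For $S$ we integrate by parts. We use $W/\kappa=\frac13-\frac{x^2}2-\frac{xs}6+\frac{s^2}3$ and the limit $\Lambda\to\ln[4/(s^2c^2)]$ as $s\to0$, where $c=\sqrt{1-x^2}$. This gives
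\begin{equation}
S=\frac{c^3}3\ell(c)+\Big(\frac{x^2}2-\frac13\Big)Y+x\rho D,\qquad
Y=\ln\frac4{x^2c^2},\qquad D=\int_0^x\frac\Lambda\kappa\,ds .
\label{S}
\end{equation}
The substitution $x=\tanh\eta$, $s=x-c\sinh\psi$ turns $D$ into
\begin{equation}
D=2\int_0^\eta\ln\frac{\cosh[(\eta+\psi)/2]}{\sinh[(\eta-\psi)/2]}\,d\psi,\qquad
\frac{dD}{d\eta}=2\ln\frac{2\cosh^2\eta}{\sinh\eta}=Y .
\end{equation}
Thus $dD/dx=Y/c^2$ and $D(0)=0$.

After one more partial integration, the last two terms of Eq.~(\ref{S}) contribute $-\int_0^1Y\gamma_l\,dx$ to $K_l$. Here $\gamma_l=(\frac{x^2}2-\frac13)j_l+c^{-2}\int_x^1x'\rho j_l\,dx'$, or explicitly
\begin{equation}
\gamma_0=\frac{9x^2-5}{48}\ell+\frac1{12(1+x)}-\frac x{24},\qquad
\gamma_1=\frac{1-7x^2+10x^4}{48}\ell-\frac1{36(1+x)}+\frac{19x}{72}-\frac{5x^3}{12}.
\end{equation}
With $y_n=\int_0^1x^n\ell Y\,dx$, the required moments are
\begin{gather}
\int_0^1xY\,dx=2\int_0^1x^3Y\,dx=1+b,\qquad\int_0^1\frac{Y\,dx}{1+x}=b^2+\frac{\pi^2}4,\nonumber\\
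y_0=2b^2+8b-\frac{\pi^2}6,\qquad3y_2=y_0+\frac{2b+10}3,\qquad5y_4=y_0+\frac{29b+73}{15}.
\end{gather}
The last two follow by integrating the derivative of $(x^{n+1}-x)\ell Y$ for $n=2$ and $4$.

In the first term of Eq.~(\ref{S}) we put $x=\sin\alpha$ and $c=\cos\alpha$, and define
\begin{equation}
\cC=\int_0^{\pi/2}\ell(x)\ell(c)\,d\alpha .
\end{equation}
One partial integration gives
\begin{equation}
\int_0^{\pi/2}\cos4\alpha\;\ell(x)\ell(c)\,d\alpha=4\int_0^1(1-2x^2)\ell\,dx=\frac83(b-1),
\end{equation}
and therefore $Z\equiv\int_0^{\pi/2}x^2c^2\ell(x)\ell(c)\,d\alpha=\cC/8+(1-b)/3$. By the symmetry $x\leftrightarrow c$, the integral $\frac13\int_0^1c^3\ell(c)j_l\,dx$ equals $(\cC/2-Z)/6$ for $l=0$, and $Z/12-\frac13\int_0^1x^4\ell\,dx$ for $l=1$.

Equations~(\ref{Kl}), (\ref{Jint}) and (\ref{S}) now express $K_l$ as a sum of five integrals over $(0,1)$:
\begin{equation}
\begin{array}{c|c|c}
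\text{integrand}&l=0&l=1\\[2pt]\hline&&\\[-8pt]
\big(\frac13-\frac{x^2}2+\frac{x^3}6\big)r_l&\ \frac b9-\frac{11}{72}-\frac{11\pi^2}{288}\ &\ \frac b{54}+\frac{13}{108}-\frac{19\pi^2}{2160}\\[5pt]
\frac12x\rho\,(\pi^2j_l-\ell r_l)&\frac18+\frac{\pi^2}{24}&-\frac1{24}-\frac{\pi^2}{360}\\[5pt]
\big(x^2+\frac{x^3}6\ell\big)j_l&\frac{5b}9+\frac7{36}&\frac{41b}{135}-\frac{31}{270}\\[5pt]
-Y\gamma_l&\frac b3-\frac16-\frac{\pi^2}{36}&\frac{\pi^2}{108}-\frac{29b+13}{135}\\[5pt]
-\frac13c^3\ell(c)j_l&\frac{1-b}{18}-\frac\cC{16}&\frac{29b+13}{180}-\frac\cC{96}
\end{array}
\end{equation}
Adding up each column, we obtain
\begin{equation}
K_0=\frac{17b+1}{18}-\frac{7\pi^2}{288}-\frac\cC{16},\qquad
K_1=\frac{58b-13}{216}-\frac{\pi^2}{432}-\frac\cC{96}.
\label{K}
\end{equation}

It remains to evaluate $\cC$. With $t=\tan(\alpha/2)$ we have $\cC=-8\int_0^1\ell(t)\ln t\,dt/(1+t^2)$. We write
\begin{equation}
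2\ell(t)\ln t=\ln^2\frac{1-t}t-\ln^2(1-t)-\ln^2\frac{1+t}t+\ln^2(1+t)
\end{equation}
and take the argument $u$ of each logarithm as the new variable. With $d\nu_\pm=du/(u^2\pm2u+2)$, this gives
\begin{equation}
-\frac\cC4=\int_0^\infty\ln^2u\,(d\nu_++d\nu_-)-2\int_0^1\ln^2u\,d\nu_--2\int_2^\infty\ln^2u\,d\nu_- .
\end{equation}
The first integral is $3\pi^3/16+\pi b^2/4$, by residues. The second is $2\mathcal W$, where $\mathcal W=\im{\rm Li}_3\big(\frac{1+i}2\big)$. The third is $2\mathcal W+2b\,\beta(2)$, where $\beta(2)$ is Catalan's constant. This follows from $u\to2/u$ and $\im{\rm Li}_2\big(\frac{1+i}2\big)=\beta(2)-\pi b/8$. Hence
\begin{equation}
\cC=32\,\mathcal W+16\,b\,\beta(2)-\pi b^2-\frac{3\pi^3}4=3.6367653632\ldots
\end{equation}

\subsubsection{Fermi-liquid parameters}

Inserting Eqs.~(\ref{static}), (\ref{A0})--(\ref{B1}) and (\ref{K}) in Eqs.~(\ref{Fa}) and (\ref{Fs}) gives, up to $O(\lambda^4)$,
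\begin{align}
\tilde F_0^a&=-\lambda-\frac23(1-b)\lambda^2+\Big[\frac{\pi^2}{36}+\frac{20b}9-\frac{7\zeta(3)}{16}-\frac{49}{72}\Big]\lambda^3,\\
\tilde F_0^s&=\lambda+\frac23(2+b)\lambda^2+\Big[\frac{7\zeta(3)}{16}-\frac{13\pi^2}{36}+\frac{64b}9+\frac{97}{72}-\frac\cC2\Big]\lambda^3,\label{F0s}\\
\frac{m^*}m-1=\tilde F_1^s&=\frac2{15}(7b-1)\lambda^2+\Big[\frac{7\zeta(3)}{16}-\frac{\pi^2}{36}+\frac{50b}{27}-\frac{61}{216}-\frac\cC{12}\Big]\lambda^3 .\label{mstar}
\end{align}
The three brackets equal $0.608027$, $1.419762$ and $0.949879$. From Eq.~(\ref{landau}) we then find
\begin{align}
F_0^a&=-\lambda-\frac23(1-b)\lambda^2+\Big[\frac{\pi^2}{36}+\frac{58b}{45}-\frac{7\zeta(3)}{16}-\frac{197}{360}\Big]\lambda^3,\label{F0a}\\
\frac{\chi_0}\chi&=1-\lambda-\frac4{15}(2+b)\lambda^2+\Big[\frac{\pi^2}{18}+\frac{10b}{27}-\frac{7\zeta(3)}8-\frac{43}{108}+\frac\cC{12}\Big]\lambda^3,\label{chi}
\end{align}
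where the brackets equal $0.094423$ and $-0.341852$. The terms through $\lambda^2$ are the classical ones~\cite{AK,Galitskii}.

For a potential of finite range, the effective range $r_e$ and the $p$-wave scattering volume $v$ (defined by $\tan\delta_1\simeq-vk^3$) also enter at this order, at tree level. They add $(2k_F^3/\pi)\kappa^2(3v+a^2r_e/2)$ to $N_0f^{\uparrow\downarrow}$ and $(12k_F^3/\pi)\kappa^2v$ to $N_0f^{\uparrow\uparrow}$. Since $\langle\kappa^2\rangle=1/2$ and $\langle P_1\kappa^2\rangle=-1/6$, the resulting shifts are
\begin{equation}
\delta F_0^a=\frac{k_F^3}\pi\Big(3v-\frac{a^2r_e}2\Big),\qquad
\frac{\delta m^*}m=-\frac{k_F^3}\pi\Big(3v+\frac{a^2r_e}6\Big).
\end{equation}
The second agrees with Ref.~\cite{Platter}. Below we set $r_e=v=0$.

\subsection{Results for the BCS side}

For $a<0$ we rely on the Fermi-liquid theory of superfluids~\cite{Leggett,SR,Shankar}. It states that, up to corrections suppressed by powers of $\Delta/E_F$, the paired system is described by BCS theory for quasiparticles with density of states $N^*=N_0m^*/m$, together with the Landau molecular fields. The neglected terms vanish faster than any power of $\lambda$.

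The role of $F_0^a$ in this theory is known from Pauli-limited superconductors~\cite{AORT,BR,CWAd}. We repeat the short argument for the canonical ensemble. The new input is Eqs.~(\ref{mstar}) and (\ref{F0a}).

\subsubsection{Phase separation}

Write $\delta n=2N^*\delta$. In a uniform state with order parameter $\Delta'$, the excess particles have the lowest energy when they fill the quasiparticle states with $|\xi|<\delta$. Relative to the balanced normal gas at the same density, the energy density is
\begin{equation}
\frac{\cE}{N^*}=-\frac{\Delta'^2}2-\Delta'^2\ln\frac\Delta{\Delta'}+2\int_0^\delta\sqrt{\xi^2+\Delta'^2}\,d\xi+F_0^a\delta^2 .
\end{equation}
Its derivative with respect to $\Delta'$ is $2\Delta'\ln[(\delta+\sqrt{\delta^2+\Delta'^2})/\Delta]$. The minimum lies at $\Delta'^2=\Delta(\Delta-2\delta)$ for $\delta<\Delta/2$, which is the Sarma state, and at $\Delta'=0$ otherwise. Thus
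\begin{equation}
\frac{\cE(\delta)}{N^*}=\begin{cases}-\frac12\Delta^2+2\Delta\delta-(1-F_0^a)\delta^2,&\delta\le\Delta/2,\\[2pt]
(1+F_0^a)\delta^2,&\delta\ge\Delta/2 .\end{cases}
\label{Euni}
\end{equation}

Allowing mixtures replaces $\cE(\delta)$ by its convex hull. The densities of coexisting phases differ only at order $\Delta^2$, which changes the energy at order $\Delta^4$ and can be dropped. By Eq.~(\ref{F0a}), $0<F_0^a<1$ at weak coupling, so the first branch of Eq.~(\ref{Euni}) is strictly concave. The hull is then the straight line from $\delta=0$ that touches the normal branch at
\begin{equation}
\delta_c=\frac\Delta{\sqrt{2(1+F_0^a)}}>\frac\Delta2 .
\label{dc}
\end{equation}

For every $0<p<p_c$ the lowest of these states is therefore phase separated. The normal phase occupies the volume fraction $\delta/\delta_c=p/p_c$, and
\begin{equation}
\cE^{\rm PS}=N^*\Delta^2\Big(\frac p{p_c}-\frac12\Big),\qquad
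\cE^{\rm PS}-\cE^{\rm N}=-\frac12N^*\Delta^2\Big(1-\frac p{p_c}\Big)^2 .
\label{EPS}
\end{equation}
By concavity, PS also lies strictly below the Sarma state. This ordering holds to all orders in $\lambda$, and would change only if $F_0^a$ reached $1$.

\subsubsection{Chandrasekhar-Clogston limit}

The critical field is the slope $\partial\cE^{\rm PS}/\partial\,\delta n=\Delta^2/2\delta_c$, that is,
\begin{equation}
\frac{h_c}\Delta=\sqrt{\frac{1+F_0^a}2}.
\label{CC}
\end{equation}
Substituting Eq.~(\ref{F0a}) with $\lambda=-|\lambda|$, we arrive at our main result,
\begin{align}
\frac{\sqrt2\,h_c}\Delta&=1+\frac{|\lambda|}2-\frac{11-8\ln2}{24}\,|\lambda|^2
+\Big[\frac{181}{360}-\frac{73\ln2}{90}-\frac{\pi^2}{72}+\frac{7\zeta(3)}{32}\Big]|\lambda|^3+O(\lambda^4)\nonumber\\
&=1+0.31831\,k_F|a|-0.09211\,(k_F|a|)^2+0.01714\,(k_F|a|)^3+\dots
\label{CC3}
\end{align}
Here $\Delta$ is the physical gap of the balanced gas. The corrections to the gap itself, including the induced interaction of Gor'kov and Melik-Barkhudarov~\cite{GMB}, cancel in the ratio.

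\subsubsection{Magnetizations}

In the mixed state the superfluid is unpolarized. The normal component carries the fixed magnetization $2N^*\delta_c=\chi h_c$, with $\chi$ given by Eq.~(\ref{chi}). Its polarization is the critical polarization of the gas. Using $n=4N_0E_F/3$ and Eqs.~(\ref{mstar}), (\ref{F0a}) and (\ref{dc}), we obtain
\begin{align}
p_c&=\frac3{2\sqrt2}\,\frac\Delta{E_F}\,\frac{m^*/m}{\sqrt{1+F_0^a}}\nonumber\\
&=\frac3{2\sqrt2}\,\frac\Delta{E_F}\Big[1-0.31831\,k_F|a|+0.40159\,(k_F|a|)^2-0.41937\,(k_F|a|)^3+\dots\Big].
\label{pc3}
\end{align}

To express $p_c$ through $k_Fa$ alone we need the gap. Beane, Farrell and Shotwell~\cite{BFS} find $\Delta/E_F=(2/e)^{7/3}e^{1/\lambda}[1+c_{1,0}\lambda+\dots]$ with $c_{1,0}=-0.15263\ldots$ With their value, the correction to $p_c$ is $(c_{1,0}+\frac12)\lambda$, or
\begin{equation}
p_c=\frac3{\sqrt8}\Big(\frac2e\Big)^{7/3}e^{-\pi/(2k_F|a|)}\Big[1-0.2211\,k_F|a|+O\big((k_Fa)^2\big)\Big].
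\label{pc1}
\end{equation}
The prefactor is that of Ref.~\cite{PG}. The next two orders will follow from Eq.~(\ref{pc3}) once the gap is known to the same accuracy.

\section{Comparison with Related Work}
\label{comp}

The sharpest test of the calculation is the compressibility sum rule, the last of Eqs.~(\ref{landau}). A term $e_3\lambda^3E_F$ in the energy per particle contributes $\frac{20}3e_3\lambda^3$ to $\partial\mu/\partial E_F$. Hence $e_3$ is $3/20$ of the $\lambda^3$ coefficient of $\tilde F_0^s-\tilde F_1^s$. The relation holds separately for the ladder terms ($\cP^2$, $K_l$) and the ring terms ($\cX^2$, $A_l$, $B_l$) of Eq.~(\ref{Fs}), and gives
\begin{equation}
e_3^{\rm lad}=\frac{31+158b}{180}-\frac{19\pi^2}{720}-\frac\cC{16},\qquad
e_3^{\rm ring}=\frac{13-16b}{180}-\frac{17\pi^2}{720}.
\end{equation}

The first expression gives $3e_3^{\rm lad}=0.8787170548$. This agrees in all ten digits with the coefficient $c_3$ that Kaiser obtained numerically, and for which he reported that he could not find an exact value (Eq.~(20) of Ref.~\cite{Kaiser}). The second gives $(2/\pi)^3e_3^{\rm ring}=-0.0573879$, in agreement with Ref.~\cite{WDS}. All six integrals $A_l$, $B_l$ and $K_l$ enter these tests. As a by-product, the energy of the balanced gas is now known in closed form through third order:
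\begin{equation}
\frac E{NE_F}=\frac35+\frac\lambda3+\frac{11-2\ln2}{35}\lambda^2+\Big[\frac{22+71\ln2}{90}-\frac{\pi^2}{20}-\frac\cC{16}\Big]\lambda^3+O(\lambda^4).
\end{equation}

For the coefficient of $(k_Fa)^3$ in $m^*/m$, Eq.~(\ref{mstar}) gives $0.1268$ from the ladder and $0.1183$ from the ring. Platter, Hammer and Mei\ss ner~\cite{Platter} quote $0.15$ and $0.11$, while the slopes of their fitted self-energies correspond to $0.137$ and $0.114$. The precision matters here, because the third-order term of $F_0^a$ is a small difference of larger numbers. Extracting it from $\chi$ with the quoted mass would change it by about $60\%$.

The closest analytic work is Ref.~\cite{BFS}, which treats the gap of the balanced gas. Our values $4K_0=0.972042$ and $2A_0=-0.041853$ match two constants of the $s$-wave pairing kernel. These were found to be $0.972041(15)$ and $-0.0418477(64)$ by Monte Carlo integration~\cite{BCF}, and were then evaluated in closed form in Ref.~\cite{BFS}. The average $\langle\cX^2\rangle$ and the combination of constants that we call $\cC$ also occur in those papers. We claim no novelty for these pieces. The Landau parameters require in addition $B_0$ and the $l=1$ integrals.

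At first order, Ref.~\cite{Caldas} finds the factor $1+2k_F|a|/3\pi$ in $\sqrt2h_c/\Delta$, whereas we find $1+k_F|a|/\pi$. Our coefficient can be checked with the Hartree relation $\mu_\sigma=k_{F\sigma}^2/2m+Un_{-\sigma}$ of Ref.~\cite{CR}. It gives $\chi=\chi_0/(1-\lambda)$, and equating $\chi h_c^2/2$ with $N_0\Delta^2/2$ reproduces $1/\pi$. For $p_c$, Ref.~\cite{Caldas} finds a positive first-order correction. The correction in Eqs.~(\ref{pc3}) and (\ref{pc1}) is negative, because attraction lowers $\chi$ by more than it raises $h_c/\Delta$.

Two limitations should be stated. First, as in Refs.~\cite{CR,Caldas}, we compare only states with uniform pairing and their mixtures. LOFF states are known to intervene in a window of fields around $h_c$~\cite{FF,LO}, and we have not computed the corrections to that window.

Second, our results are asymptotic expansions and say nothing about unitarity. Terms of relative order $\Delta/E_F$ do not affect any coefficient given above, but they can matter at moderate coupling. Reference~\cite{BFS} finds a correction of about $24\lambda^2\Delta/E_F$ to the gap. A term of that size in $h_c/\Delta$ would exceed our third-order term for $k_F|a|\gtrsim0.2$, and our second-order term for $k_F|a|\gtrsim0.4$.

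\section{Conclusions}
\label{conc}

We have obtained the Chandrasekhar-Clogston ratio $h_c/\Delta$ of a dilute Fermi gas, and its critical polarization in units of $\Delta/E_F$, through third order in $k_Fa$. The critical field is fixed by the Landau parameter $F_0^a$, whose third-order term involves only $\ln2$, $\pi^2$ and $\zeta(3)$. The critical polarization also requires the effective mass, which brings in one further constant. Below the critical polarization, phase separation has lower energy than both the normal and the Sarma states.

The same calculation gives closed forms for the third-order effective mass, spin susceptibility, compressibility and ground-state energy of the normal gas. These hold for either sign of the scattering length, and can serve as benchmarks for numerical many-body methods.

\end{document}
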